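# A heat-kernel proof of the smoothing estimates for the ambient obstruction flow

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lopez proved that along a complete solution of the ambient obstruction flow, a bound on the curvature gives pointwise bounds on all its derivatives. We give a short direct proof. It tests the curvature equation once against a Euclidean heat kernel and applies the resulting inequality at one maximum point. It uses no energy estimates, interpolation inequalities, Sobolev embedding or limits of solutions. The estimate obtained is also stronger: it is local, and it carries a factor of the curvature bound.

## 1. Introduction

Let $n\ge4$ be even, let $\mathcal O$ be the Fefferman–Graham obstruction tensor, and let $\Delta=\nabla^i\nabla_i$. The ambient obstruction flow of Bahuaud and Helliwell [BH] is

$$\partial_tg=(-1)^{n/2}\Big(\mathcal O+\frac{\Delta^{n/2-1}R}{2(n-1)(n-2)}\,g\Big).\tag{1}$$

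A solution is *complete* if each $g(t)$ is complete. The main theorem of [L], on which its other main results rest, is the following.

**Theorem A** (Lopez [L, Theorem 1.1]). *For each $m\ge0$ there is $C=C(m,n)$ with the following property. If $(M^n,g(t))$ is a complete solution of (1) on $[0,T]$ and $\max(1,\sup_{M\times[0,T]}|\mathrm{Rm}|)\le K$, then*

$$\sup_M|\nabla^m\mathrm{Rm}|_{g(t)}\le C\big(K+t^{-2/n}\big)^{1+m/2}\qquad(0<t\le T).$$

### Previous work

For the Ricci flow, such estimates follow from the maximum principle (Shi [Sh]), which is unavailable in higher order. Streets [S1] proved them for fourth-order flows, including (1) for $n=4$. Lopez extended his method to all even $n$. That method has three stages:

1. Derive localized $L^2$ energy inequalities for every $\nabla^k\mathrm{Rm}$, using the interpolation inequalities of Kuwert and Schätzle [KS].
2. Combine these with time weights to get local $L^2$ smoothing estimates.
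3. Rescale a sequence of counterexamples and lift it by exponential maps. Then use stage 2, Sobolev embedding and Arzelà–Ascoli to extract a contradictory limit.

I know of no other proof of Theorem A. The same method is used for the conformal Bach flow in [CLQ], and the recent paper [CKY] on a related flow also works through integral estimates.

Streets asked in [S1, §1] whether his estimate can be localized. The difficulty is that a curvature bound does not directly bound $\partial_tg$. In [S2] he proved a local estimate for the $L^2$ curvature flow, assuming bounds on $\mathrm{Rm}$, $\nabla\mathrm{Rm}$ and $\nabla^2\mathrm{Rm}$.

### What is new

We regard $\mathrm{Rm}$ as a covariant tensor. A *monomial* is a tensor obtained from $\nabla^{i_1}\mathrm{Rm}\otimes\dots\otimes\nabla^{i_l}\mathrm{Rm}$ and copies of $g$ by permuting and contracting indices. Its *weight* is $\sum_\nu(i_\nu+2)$. We write $P_k$ for any fixed linear combination of monomials of weight $k$. We write $Q_k$ if, in addition, every monomial has $l\ge2$ curvature factors.

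We consider smooth families of metrics satisfying

$$\partial_tg=P_{2p},\qquad \partial_t\mathrm{Rm}=-\kappa(-\Delta)^p\mathrm{Rm}+Q_{2p+2},\tag{2}$$

where $p\ge1$ is an integer and $\kappa>0$. For $p=2$ and $\kappa=1$ this is the class studied in [S1]. We check in §2 that (1) implies (2) with $2p=n$.

**Theorem B.** *Let $(M^n,g(t))$ be a complete solution of (2) on $[0,T]$. Let $x_0\in M$ and $r_0,K>0$. Suppose that $|\mathrm{Rm}|(x,t)\le K$ whenever $d_{g(t)}(x_0,x)\le r_0$. Then for every $m\ge0$,*

$$|\nabla^m\mathrm{Rm}|(x_0,T)\le C\,K\big(K^{1/2}+r_0^{-1}+T^{-1/(2p)}\big)^m,$$

*where $C$ depends only on $m,n,p,\kappa$ and the coefficients in (2).*

Theorem A follows by applying Theorem B on $[0,t]$ at each point, with $r_0=K^{-1/2}$.

The main contribution is the proof, in which Lemma 2 and a one-point argument replace all three stages above. There are also two gains in the result.

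* Theorem B is local and assumes a bound on $\mathrm{Rm}$ alone. It gives the localization Streets asked for, on the time-dependent balls used in [S2].
* The arXiv versions of [S1] and [L] choose points realizing a supremum over $M\times(0,T]$ that involves derivatives of curvature. On a noncompact manifold, finiteness of that supremum is not among the hypotheses. We maximize only over a compact set, so the issue does not arise.

The tools are classical. Testing against a constant-coefficient kernel is the first step of Levi's parametrix method [F]. Biharmonic heat kernels were used to construct geometric flows from rough data in [KL] and [HZ]. Lifting by the exponential map is taken from [S1], and point selection is a standard device (see, for example, [P, §10]). Beyond textbook Riemannian geometry and the Fourier transform, the only outside input to Theorems A and B is formula (3) for $\mathcal O$.

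## 2. The equations

Write $h=\partial_tg$, and let $*$ denote a linear combination of contractions. Commuting two covariant derivatives in a $P_k$ changes it by a $Q_k$.

**The flow (1) satisfies (2).** Let $n=2p$, and let $A=\frac1{n-2}\big(\mathrm{Rc}-\frac{R}{2(n-1)}g\big)$ be the Schouten tensor. By [FG, Theorem 3.8],

$$\mathcal O=\Delta^{p-2}\big(\Delta A-\nabla^2\operatorname{tr}A\big)+Q_{2p}.\tag{3}$$

The weight of the remainder is forced by the homogeneity $\mathcal O(c^2g)=c^{2-n}\mathcal O(g)$. When we substitute (3) into (1), the multiples of $(\Delta^{p-1}R)g$ cancel. This leaves

$$h=\kappa(-\Delta)^{p-1}(-2\,\mathrm{Rc})+\nabla^2f+Q_{2p},\qquad \kappa=\tfrac1{2(n-2)},$$

where $f$ is a constant multiple of $\Delta^{p-2}R$.

The first variation $\mathrm{Rm}'[h]$ is a linear combination of index permutations of $\nabla^2h$, plus $\mathrm{Rm}*h$. We apply it to the three terms of $h$.

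* The usual Ricci flow computation [H1, §7] gives $\mathrm{Rm}'[-2\,\mathrm{Rc}]=\Delta\mathrm{Rm}+Q_4$. After commuting derivatives, the first term therefore contributes $-\kappa(-\Delta)^p\mathrm{Rm}+Q_{2p+2}$.
* By diffeomorphism invariance, $\mathrm{Rm}'[\nabla^2f]=\frac12\mathcal L_{\nabla f}\mathrm{Rm}=Q_{2p+2}$.
* Finally, $\mathrm{Rm}'[Q_{2p}]=Q_{2p+2}$.

This proves (2), with coefficients depending only on $n$.

**Derivatives.** For any tensor $S$ we have $[\partial_t,\nabla]S=\nabla h*S$ and $[\nabla,\Delta]S=\mathrm{Rm}*\nabla S+\nabla\mathrm{Rm}*S$. By induction on $j$, (2) gives

$$\partial_t\nabla^j\mathrm{Rm}=-\kappa(-\Delta)^p\nabla^j\mathrm{Rm}+Q_{2p+j+2}.\tag{4}$$

**Scaling.** The system (2) is preserved by the rescaling

$$\tilde g(t)=s^{-2}g(t_1+s^{2p}t),\tag{5}$$

which multiplies $|\nabla^j\mathrm{Rm}|$ by $s^{j+2}$ and $|h|$ by $s^{2p}$.

## 3. Coordinates

Call a metric on an open subset of $\mathbb R^n$ *$C^k$-controlled* if $g\ge C^{-1}\delta$ and $|\partial^ig|\le C$ for $0\le i\le k$. Here $\delta$ is the Euclidean metric. The next lemma is standard (see [E], [H2]), and we include the proof for completeness.

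**Lemma 1.**

*(a) Let $(M,g)$ be complete, with $|\nabla^i\mathrm{Rm}|\le1$ on $B(x,1)$ for $0\le i\le k$. Then $\exp_x^*g$ is a $C^k$-controlled metric on the unit ball of $T_xM\cong\mathbb R^n$, with constant $C(n,k)$.*

*(b) Let $g(t)$ be metrics on an open subset of $\mathbb R^n$, for $t$ in a bounded interval. Suppose that $|\nabla^ih|$ is bounded for $0\le i\le k$, and that one $g(t_0)$ is $C^k$-controlled. Then every $g(t)$ is $C^k$-controlled, with a constant depending only on $n$, $k$, the given bounds and the length of the interval.*

*Proof.* (a) Rauch's theorem gives $C^{-1}\delta\le\exp_x^*g\le C\delta$. Take the orthonormal frame that is parallel along rays and equals the standard basis $(e_i)$ at $0$. Let $\theta=\theta_i\,dy^i$ be its coframe, $\omega=\omega_i\,dy^i$ its connection form, and $\mathsf R$ the curvature in this frame. By Cartan's structure equations, $X_i=\tau\theta_i(\tau y)$ and $Y_i=\tau\omega_i(\tau y)$ solve the linear system

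$$\partial_\tau X_i=e_i+Y_i\,y,\qquad \partial_\tau Y_i=\mathsf R_{\tau y}(y,X_i),\qquad X_i=Y_i=0\text{ at }\tau=0.$$

Let $0\le l\le k$, and suppose that $\theta,\omega$ are bounded in $C^{l-1}$ (no assumption if $l=0$). The frame components of any tensor satisfy $\partial S=\theta*\nabla S+\omega*S$, so $\mathsf R$ is bounded in $C^l$. Differentiating the system in $y$ and using Gronwall's inequality bounds $\theta,\omega$ in $C^l$. By induction, $g_{ij}=\theta_i\cdot\theta_j$ is bounded in $C^k$.

(b) The bound on $|h|$ makes the metrics uniformly equivalent, so they are $C^0$-controlled. Suppose they are $C^l$-controlled, with $l<k$. The bounds on $\nabla h,\dots,\nabla^{l+1}h$ then bound the components of $\nabla h$ in $C^l$. Integrating $\partial_t\Gamma=g^{-1}*\nabla h$ from $t_0$ bounds $\Gamma$ in $C^l$. Since $\partial g=\Gamma*g$, the metrics are $C^{l+1}$-controlled. ∎

## 4. The heat-kernel inequality

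Fix $N=\max(m,4p)$. From now on, constants depend only on $N$, $n$ and the system (2).

**Lemma 2.** *Let $g(t)$, $t\in[-1,0]$, be a complete solution of (2), and let $x\in M$. Put*

$$a_i=\sup_{B_{g(0)}(x,1)\times[-1,0]}|\nabla^i\mathrm{Rm}|,\qquad a=\max_{0\le i\le N}a_i,$$

*and assume $a\le1$. Then for $1\le j\le N$ and $0<r\le1$,*

$$|\nabla^j\mathrm{Rm}|(x,0)\le C_1\big(r^{-1}a_{j-1}+r\,a_j+r\,a^2\big).\tag{6}$$

*Proof.* Pull the solution back to the unit ball $U\subset\mathbb R^n$ by the exponential map of $g(0)$ at $x$. This map is a local diffeomorphism by Lemma 1(a), so the pullback solves (2). We do not need it to be injective.

Since $N\ge4p$, we have $|\nabla^ih|\le C$ for $i\le2p$. By Lemma 1, the metrics $g(t)$ are $C^{2p}$-controlled on $U$. As $g(0,0)=\delta$, it follows that

$$|g(y,t)-\delta|\le C(|y|+|t|).\tag{7}$$

*The test tensor.* Let $H$ be the real Schwartz function on $\mathbb R^n$ with Fourier transform $e^{-\kappa|\xi|^{2p}}$, so that $\int H=1$. For $-1\le t<0$ put

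$$\rho=|t|^{1/(2p)},\qquad G(y,t)=\rho^{-n}H(y/\rho).$$

The Fourier transform of $G$ is $e^{\kappa t|\xi|^{2p}}$. Hence $\partial_tG=\kappa(-\Delta_\delta)^pG$. By scaling,

$$\int|y|^l\,|\partial^kG|\,dy=C_{k,l}\,\rho^{\,l-k}.\tag{8}$$

Let $u=\nabla^j\mathrm{Rm}$. Choose a constant contravariant tensor $E$ of Euclidean norm one with $u(0,0)\cdot E=|u(0,0)|$, where the dot denotes the natural pairing. Fix $\chi\in C_c^\infty(U)$ with $\chi(0)=1$, and set

$$\Phi=\chi\,G\,E.$$

In $\partial_t\Phi-\kappa(-\Delta)^p\Phi$, the terms with $2p$ spatial derivatives of $G$ would cancel if $g$ were equal to $\delta$. All other terms have bounded coefficients. So (7) gives

$$|\partial_t\Phi-\kappa(-\Delta)^p\Phi|\le C(|y|+|t|)\,|\partial^{2p}G|+C\sum_{k<2p}|\partial^kG|.$$

Using (8) and $|t|\le\rho\le1$, we obtain

$$\|\partial_t\Phi-\kappa(-\Delta)^p\Phi\|_{L^1}\le C\rho^{1-2p},\qquad \|\nabla^k\Phi\|_{L^1}\le C\rho^{-k}\quad(0\le k\le2p).\tag{9}$$

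*Testing the equation.* Let

$$I(t)=\int_U u\cdot\Phi\;dV_{g(t)}.$$

Since $G$ is an approximate identity, $I(t)\to|u(0,0)|$ as $t\uparrow0$. Since $u=\nabla(\nabla^{j-1}\mathrm{Rm})$, one integration by parts and (9) give

$$|I(-r^{2p})|\le C\,r^{-1}a_{j-1}.\tag{10}$$

By (4) and integration by parts,

$$I'(t)=\int_Uu\cdot\big(\partial_t\Phi-\kappa(-\Delta)^p\Phi\big)\,dV+\int_UQ_{2p+j+2}\cdot\Phi\;dV.$$

Here the term $\frac12(\operatorname{tr}h)u$ from the volume form has been included in $Q_{2p+j+2}$. By (9), the first integral is at most $Ca_j\rho^{1-2p}$ in absolute value.

Each monomial in the second integral has at least two curvature factors, which carry at most $N+2p-2$ derivatives in total. Suppose one factor carries $N+q$ derivatives with $q\ge1$. Then $q\le2p-2$, and the other factors together carry at most $2p-2-q$. Integrate by parts $q$ times to bring that factor down to order $N$. Each other factor then has order at most $2p-2\le N$.

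So in every case we reach terms in which all curvature factors have order at most $N$, and $\Phi$ carries at most $2p-2$ derivatives. Since $a\le1$, the second integral is at most $Ca^2\rho^{2-2p}$ in absolute value.

Thus $|I'(t)|\le C(a_j+a^2)\rho^{1-2p}$. Finally,

$$\int_{-r^{2p}}^0\rho^{1-2p}\,dt=2p\,r.$$

Integrating $I'$ over $[-r^{2p},0)$ and using (10) gives (6). ∎

## 5. Proof of Theorem B

The idea is that derivatives cannot grow like $|\nabla^j\mathrm{Rm}|\approx\eta\Lambda^j$ with $\Lambda$ large and $\eta$ small. Indeed, (6) with $r=\Lambda^{-1/2}$ would improve this by a factor of order $\Lambda^{-1/2}$.

We may assume that $M$ is connected and $m\ge1$. Since $h=P_{2p}$, there is a constant $C_0$ such that

$$|h|\le C_0\max_{0\le i\le N}|\nabla^i\mathrm{Rm}|\quad\text{wherever this maximum is at most }1.\tag{11}$$

Fix

$$\Lambda>\max\{1,\;C_0,\;(3\cdot2^NC_1)^2\},\qquad \varepsilon=(2\Lambda)^{-2N}.$$

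Write $d(x,t)=d_{g(t)}(x_0,x)$. Rescale by (5) about time $T$, with scale $\min\{(\varepsilon/K)^{1/2},\,r_0,\,T^{1/(2p)}\}$. This reduces Theorem B to the following statement.

**Claim.** *Let $g(t)$, $t\in[-1,0]$, be a complete solution of (2). If $0<K\le\varepsilon$ and $|\mathrm{Rm}|\le K$ on $\{d\le1\}$, then $|\nabla^m\mathrm{Rm}|(x_0,0)\le(8\Lambda)^mK$.*

**Step 1: choosing a point.** First, $d$ is continuous and $\{d\le1\}$ is compact. To see this, fix a time $t_*$ and numbers $c>\lambda>1$. The closed $g(t_*)$-ball of radius $c$ about $x_0$ is compact. Hence $\lambda^{-2}g(t_*)\le g(t)\le\lambda^2g(t_*)$ on this ball for $t$ near $t_*$. For such $t$,

$$d(\cdot,t)\le\lambda\,d(\cdot,t_*)\ \text{ on the ball},\qquad d(\cdot,t)\ge\lambda^{-1}\min\{d(\cdot,t_*),c\}\ \text{ on }M.$$

Both assertions follow, since $[-1,0]$ is compact.

Define the continuous functions

$$w=1+t-d,\qquad F=\max_{1\le j\le N}\big(|\nabla^j\mathrm{Rm}|/K\big)^{1/j}.$$

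The set $\{w\ge0\}$ is a compact subset of $\{d\le1\}$, and $w\le1=w(x_0,0)$. It therefore suffices to prove that $wF\le8\Lambda$ on $\{w\ge0\}$.

Suppose instead that the maximum of $wF$ on this set exceeds $8\Lambda$, and let it be attained at $(x_1,t_1)$. Put

$$w_1=w(x_1,t_1),\qquad s=\frac{\Lambda}{F(x_1,t_1)}<\frac{w_1}8,\qquad \eta=Ks^2.$$

By the definition of $F$, there is $j\in\{1,\dots,N\}$ with

$$s^{j+2}|\nabla^j\mathrm{Rm}|(x_1,t_1)=\eta\Lambda^j.\tag{12}$$

On the set $D=\{w\ge w_1/2\}$, maximality gives $F\le2\Lambda/s$. Together with $|\mathrm{Rm}|\le K$, this says that

$$s^{i+2}|\nabla^i\mathrm{Rm}|\le\eta(2\Lambda)^i\quad\text{on }D,\qquad0\le i\le N.\tag{13}$$

Let $b=\eta(2\Lambda)^N$ be the largest of these bounds. Since $K\le(2\Lambda)^{-2N}$ and $s<1$,

$$b^2\le\eta,\qquad b\le s/\Lambda<1.\tag{14}$$

Applying (11) to the rescaled metric gives $s^{2p}|h|\le C_0b\le s$ on $D$. That is,

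$$|h|\le s^{1-2p}\quad\text{on }D.\tag{15}$$

**Step 2: $D$ contains the cylinder $B_{g(t_1)}(x_1,s)\times[t_1-s^{2p},t_1]$.** The time interval lies in $[-1,0]$, because $1+t_1\ge w_1>s^{2p}$.

Let $x\in B_{g(t_1)}(x_1,s)$, and let $\gamma$ be a minimizing $g(t_1)$-geodesic from $x_0$ to $x$. Let $L(t)$ be the $g(t)$-length of this fixed curve, and put $\beta(t)=1+t-L(t)$. Then

$$w(\cdot,t)\ge\beta(t)\ \text{ along }\gamma,\qquad\beta(t_1)\ge w_1-s.$$

Whenever $\beta(t)\ge w_1/2$, we have $\gamma\times\{t\}\subset D$ and $L(t)\le1$. At such times (15) gives

$$|\beta'(t)|\le1+\tfrac12s^{1-2p}L(t)\le2s^{1-2p}.$$

Go backward from $t_1$ for a time at most $s^{2p}$. As long as $\beta\ge w_1/2$, the last inequality gives $\beta\ge w_1-3s>w_1/2$. By continuity, $\beta$ stays above $w_1/2$ on all of $[t_1-s^{2p},t_1]$. Hence $(x,t)\in D$ for these times.

**Step 3: applying Lemma 2.** Consider the rescaled solution (5), based at $x_1$. By Step 2, (13) and (14), it satisfies the hypotheses of Lemma 2, with $a_i\le\eta(2\Lambda)^i$ and $a^2\le\eta$. Take $r=\Lambda^{-1/2}$ in (6) and use (12):

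$$\eta\Lambda^j\le C_1\eta\Big(\Lambda^{1/2}(2\Lambda)^{j-1}+\Lambda^{-1/2}(2\Lambda)^j+\Lambda^{-1/2}\Big)\le3\cdot2^NC_1\,\eta\,\Lambda^{j-1/2}.$$

So $\Lambda^{1/2}\le3\cdot2^NC_1$, contrary to the choice of $\Lambda$. This proves the Claim, and with it Theorems B and A. ∎

## 6. Extension and compactness

Theorems 1.2 and 1.3 of [L] follow from Theorem A and Lemma 1(b) by Hamilton's standard arguments. We record them to show that they need no integral estimates either.

**Corollary 3.** *If a solution of (1) on a closed manifold has maximal interval of existence $[0,T)$ with $T<\infty$, then $\limsup_{t\uparrow T}\sup_M|\mathrm{Rm}|=\infty$.*

*Proof.* Otherwise Theorem A bounds every $\nabla^i\mathrm{Rm}$, and hence every $\nabla^ih$, on $[T/2,T)$. By Lemma 1(b), the metrics are $C^k$-controlled for every $k$ in a fixed finite atlas. The equation then bounds all their space-time derivatives, so $g(t)$ extends smoothly to a metric at $t=T$. By [BH], every smooth metric on a closed manifold is the initial value of a smooth short-time solution of (1). Restarting from $g(T)$ extends the solution past $T$, a contradiction. ∎

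**Corollary 4.** *Let $(M_k^n,g_k(t),O_k)$ be complete pointed solutions of (1) on $(\alpha,\omega)$ with uniformly bounded curvature. Suppose that $\inf_k\operatorname{inj}_{g_k(t_0)}(O_k)>0$ for some $t_0\in(\alpha,\omega)$. Then a subsequence converges smoothly, in the pointed sense, to a complete solution of (1) on $(\alpha,\omega)$.*

*Proof.* Theorem A bounds every $\nabla^i\mathrm{Rm}$ and every $\nabla^ih$ on compact time intervals, uniformly in $k$. By [H2, Theorem 2.3], complete pointed manifolds with uniform bounds on each $\nabla^i\mathrm{Rm}$, and with injectivity radius bounded below at the base points, subconverge smoothly to a complete limit.

Apply this at time $t_0$, and pull back $g_k(t)$ by the maps realizing the convergence. Lemma 1(b) and the equation give locally uniform lower bounds on these metrics and locally uniform bounds on all their space-time derivatives. Arzelà–Ascoli and a diagonal argument give a limit solution. On compact time intervals its time derivative is bounded, so each of its metrics is uniformly equivalent to the complete metric at time $t_0$. ∎
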